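\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\ml}{\mathcal L}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dg}{\mathsf d}

\title{Gaps between zeros of Dedekind zeta-functions of quadratic\\ number fields: beyond three average spacings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
For every quadratic field $K$, we prove unconditionally that consecutive zeros of $\zeta_K(s)$ on the critical line are infinitely often more than $3.06$ average spacings apart. The previous record was $2.866$.
\end{abstract}

\section{Introduction}

Fix a quadratic field $K$ of discriminant $D$. Put $d=|D|$, and let $\chi$ be the associated primitive character modulo $d$. For $\Re(s)>1$, the Dedekind zeta-function of $K$ is
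\[
\zeta_K(s)=\zeta(s)L(s,\chi)=\sum_{n\ge1}\frac{r(n)}{n^s},\qquad r(n)=\sum_{e\mid n}\chi(e).
\]
Write $\gamma_1\le\gamma_2\le\ldots$ for the positive ordinates of its nontrivial zeros, and $t_1\le t_2\le\ldots$ for those of the zeros on the critical line. There are about $\pi^{-1}T\log T$ ordinates up to $T$, so large gaps are measured by
\[
\lambda_K=\limsup_{n\to\infty}\frac{\gamma_{n+1}-\gamma_n}{\pi/\log(\sqrt d\,\gamma_n)}
\qquad\text{and}\qquad
\Lambda_K=\limsup_{n\to\infty}\frac{t_{n+1}-t_n}{\pi/\log(\sqrt d\,t_n)}.
\]
The two quantities agree under the Generalized Riemann Hypothesis, and both are conjectured to be infinite. With the method of Hall \cite{Hall}, Turnage-Butterbaugh \cite{CTB} proved that $\Lambda_K\ge\sqrt6$. Bui, Heap and Turnage-Butterbaugh \cite{BHT} added an amplifier and obtained $\Lambda_K>2.866$, which to our knowledge is the best bound to date. We improve it as follows.

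\begin{thm}\label{main}
For every quadratic field $K$ we have $\Lambda_K>3.06$. In particular, the Generalized Riemann Hypothesis for $\zeta_K(s)$ implies that $\lambda_K>3.06$.
\end{thm}

The proof has three ingredients. The first is a sharper form of Wirtinger's inequality (Theorem \ref{wirt}). The idea of strengthening this inequality goes back to Hall \cite{Hall2}. Our version is quadratic, and its gain comes from matching second derivatives across neighbouring gaps.

The second is an amplifier supported on fractions $h/k$ with $hk\le T^{1/4-\ve}$, in place of integers $h\le T^{1/4-\ve}$. Sums over reduced fractions were recently used by Durkan and Pearce-Crump \cite{DPC} in the Montgomery--Odlyzko method.

The third is the mean-value theorem that this amplifier requires (Theorem \ref{twists}). The input in \cite{BHT} is an analogue with characters of the twisted fourth moment of Bettin, Bui, Li and Radziwi\l\l\ \cite{BBLR}, which allows twists $(a/b)^{it}$ with $a,b\le T^{1/4-\ve}$. We prove a formula in the whole range $ab\le T^{1/2-\ve}$, without using \cite{BBLR}. Following the classical method of \cite[Chapter VII]{Ti}, we express the moment as an integral along a ray. Exceptional eigenvalues are handled in \cite{BBLR} by Watt's theorem \cite{Watt}. We use instead an estimate of Deshouillers and Iwaniec \cite{DI} and a regrouping argument of Michel and Venkatesh \cite{MV}. The main terms are identified by comparison with a theorem of Heap \cite{Heap}.

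For the Riemann zeta-function, Bui and Milinovich \cite{BM} obtained gaps of $3.18$ average spacings, building on Bredberg's amplified form \cite{Br} of Hall's method. On the Riemann Hypothesis, Durkan and Pearce-Crump \cite{DPC} have since reached $3.638$, for any single primitive Dirichlet $L$-function. These results give no bound for $\Lambda_K$, since a gap for $\zeta_K(s)$ must be free of the zeros of both factors.

Throughout, $T$ is large and $\ml=\log T$. Implied constants may depend on $K$ and $\ve$, and the values of $\ve$ and of the constant $c>0$ in exponents may change from line to line.

\section{A lower bound on $\Lambda_K$}

We begin with the inequality that replaces Wirtinger's.

\begin{thm}\label{wirt}
Let $x_0<\dots<x_n$ with $x_{i+1}-x_i<\pi$ for all $i$. If $f:\mathbb R\to\mathbb C$ is smooth, is supported in $[x_0,x_n]$ and vanishes at every $x_i$, then
\[
\int_{\mathbb R}\big(|f'''|^2-9|f''|^2+148|f'|^2-140|f|^2\big)\,dx\ge0.
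\]
\end{thm}

\begin{proof}
We may suppose that $f$ is real. After deleting some points, we may also suppose that $x_{i+1}-x_{i-1}\ge\pi$ for $0<i<n$. Put $u=f''+f$. Integration by parts shows that the integral in question is the sum over all gaps of
\[
\mathcal Q_i=\int_{x_i}^{x_{i+1}}\big(u'^2-7u^2+133(f'^2-f^2)\big)\,dx .
\]
Translate a gap to $[0,\ell]$, and let
\[
\xi_j=\frac{\pi j}{\ell},\qquad u_j=\sqrt{2/\ell}\int_0^\ell u(x)\sin(\xi_jx)\,dx,\qquad B_j=u(0)-(-1)^ju(\ell).
\]
For $j\ge1$ we have $\xi_j>1$, and the $j$-th sine coefficient of $f$ is $-u_j/(\xi_j^2-1)$. Parseval's identity, for the sine series of $f,u$ and the cosine series of $f',u'$, gives
\[
\mathcal Q_i=\frac{B_0^2}{\ell}+\sum_{j\ge1}\bigg\{\Big(\xi_ju_j-\sqrt{2/\ell}\,B_j\Big)^2+\frac{140-7\xi_j^2}{\xi_j^2-1}u_j^2\bigg\}.
\]
The coefficient of $u_j^2$ is $(\xi_j^4-8\xi_j^2+140)/(\xi_j^2-1)>0$. Minimizing over each $u_j$, we obtain
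\[
\mathcal Q_i\ge\frac1\ell\sum_{j\in\mathbb Z}\phi(\xi_j)B_j^2,\qquad \phi(\xi)=\frac{140-7\xi^2}{\xi^4-8\xi^2+140}.
\]
The poles of $\phi$ are $\pm\sigma\pm i\tau$, where $\sigma^2=\sqrt{35}+2$ and $\tau^2=\sqrt{35}-2$. By residues,
\[
\frac1{2\pi}\int_{\mathbb R}\phi(\xi)e^{ix\xi}d\xi=Ce^{-\tau|x|}\big(\cos\sigma x+\lambda\sin\sigma|x|\big),\qquad
C=\frac{\sqrt{140}-7}{4\tau},\quad \lambda=\frac{\tau(\sqrt{140}+7)}{\sigma(\sqrt{140}-7)}.
\]
Numerically, $\sigma=2.8135\ldots$, $\tau=1.9789\ldots$ and $\lambda=2.7411\ldots$. Poisson summation over even and odd $j$ separately now gives $\mathcal Q_i\ge C(E_+B_0^2+E_-B_1^2)$, where
\[
E_\pm(\ell)=1+2\sum_{m\ge1}(\pm1)^me^{-m\tau\ell}(\cos m\sigma\ell+\lambda\sin m\sigma\ell)=\frac{\sinh\tau\ell\pm\lambda\sin\sigma\ell}{\cosh\tau\ell\mp\cos\sigma\ell}.
\]
With $E=\min(E_+,E_-)$, it follows that $\mathcal Q_i\ge2CE(\ell)\big(u(x_i)^2+u(x_{i+1})^2\big)$. Since $u(x_0)=u(x_n)=0$, it suffices to prove that
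\begin{equation}\label{pair}
E(\ell)+E(\ell')\ge0\qquad\text{whenever } 0<\ell\le\ell'\text{ and }\ell+\ell'\ge\pi .
\end{equation}

The series shows that $E(\ell)\ge1-5.84/(e^{\tau\ell}-1)$. If $\ell\ge0.8$, this gives $E(\ell)\ge-0.51$ and, as $\ell'\ge\pi/2$, also $E(\ell')\ge0.72$.

If $\ell<0.8$, it gives $E(\ell')\ge0.94$. In this case $x=\sigma\ell<2.3$, so $E_+(\ell)>0$. As $\tau/\sigma>0.7$, the remaining inequality $E_-(\ell)\ge-0.94$ follows from the positivity on $[0,2.3]$ of
\[
h(x)=\sinh(0.7x)+0.94\cosh(0.7x)+0.94\cos x-2.742\sin x .
\]
On $[0,0.5]$ we have $h(x)\ge0.94(1+\cos0.5)-2.742\sin0.5>0$. On $[0.5,2.3]$ we have $h''\ge0.66+0.48>1$, the two summands bounding the hyperbolic and trigonometric parts. Since $h(1.3)>0.007$ and $|h'(1.3)|<0.057$, Taylor's theorem gives $h\ge0.007-0.057^2/2>0$ there. This proves \eqref{pair}.
\end{proof}

We next define the amplifier. Let $V(x,y)=V(y,x)$ be a smooth real function with compact support in the open half-plane $x+y<1$, and put $P=\partial_x^2\partial_y^2V$. Let $\mathcal N$ be the set of squarefree integers whose prime factors all split in $K$, and set
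\[
M(s)=\sum_{hk\in\mathcal N}\frac{r(hk)}{h^sk^{1-s}}\,P\Big(\frac{4\log h}{\ml},\frac{4\log k}{\ml}\Big).
\]
Only terms with $hk\le T^\vartheta$ occur, for some $\vartheta<1/4$ depending on $V$. We shall apply Theorem \ref{wirt} to a rescaling of
\[
f(t)=\psi(t/T)\,T^{it}\,\zeta_K(\tfrac12+it)M(\tfrac12+it),
\]
where $\psi$ is a fixed smooth function with compact support in $(0,\infty)$.

\subsection{Smoothed mean-value estimates}

Let $W(x)=e^{-x}$ if $D<0$, and let $W(x)$ be the Bessel function $K_0(x)$ if $D>0$. Put $\Phi(x)=W(|x|)^2$. For $U\asymp T$, consider
\[
I(\alpha,\beta)=\frac1U\int_{\mathbb R}(\zeta_KM)(\tfrac12+\alpha+it)\,(\zeta_KM)(\tfrac12+\beta-it)\,|t|^{\alpha+\beta}\,\Phi\Big(\frac tU\Big)dt .
\]
This is holomorphic for $|\alpha|,|\beta|<1/4$. We evaluate it when
\begin{equation}\label{shifts}
|\alpha|=2/\ml,\qquad|\beta|=1/\ml,\qquad\text{and we write }\nu=\alpha+\beta .
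\end{equation}
Let $\triangle$ be the triangle $x,y\ge0$, $x+y\le1$. On $L^2(\triangle)$ define the commuting Volterra operators
\[
\mathsf I_1V(x,y)=\int_x^{1-y}V(x',y)\,dx',\qquad \mathsf I_2V(x,y)=\int_y^{1-x}V(x,y')\,dy',
\]
and put
\begin{align*}
A(w)&=\iint_\triangle xy\,e^{w(x-y)}\big((1-w\mathsf I_1)^{-2}V\big)^2dx\,dy,\\
B(w)&=\iint_\triangle xy\,e^{w(x-y)}\big((1-w\mathsf I_1)^{-1}(1+w\mathsf I_2)^{-1}V\big)^2dx\,dy .
\end{align*}
These functions are entire, $B$ is even, and $A(0)=B(0)$. The following proposition is proved in Section \ref{secprop}.

\begin{prop}\label{key}
There is a constant $C_K>0$ such that, uniformly under \eqref{shifts},
\[
I(\alpha,\beta)=C_K\big(m(\nu\ml)+o(1)\big)\ml^{14},\qquad m(z)=\frac{e^zA(-z/4)+e^{-z}A(z/4)-2B(z/4)}{z^2}.
\]
\end{prop}

The function $m$ is even and entire. Write $m_j=m^{(2j)}(0)$.

\begin{prop}\label{derivs}
Given $\ve>0$, we can choose $\psi$ so that, for $0\le j\le3$ and all large $T$,
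\[
\bigg|\frac{2}{C_KT\ml^{14+2j}}\int_{\mathbb R}|f^{(j)}(t)|^2dt-m_j\bigg|\le\ve .
\]
\end{prop}

\begin{proof}
Let $g_j(t)$ be the value at $\alpha=0$ of $\ml^{-j}\partial_\alpha^j\big(|t|^\alpha(\zeta_KM)(\frac12+\alpha+it)\big)$. Then $g_j(-t)=\overline{g_j(t)}$, so Proposition \ref{key} and Cauchy's integral formula give
\begin{equation}\label{gj}
\int_0^\infty|g_j(t)|^2\Phi(t/U)\,dt=\tfrac12C_K\big(m_j+o(1)\big)U\ml^{14}.
\end{equation}
For a small fixed $\eta>0$, choose $\psi$ with $0\le\psi\le W$ and $\psi=W$ on $[\eta,1/\eta]$. We have $\Phi(x)\ll(\log\eta)^2\Phi(x/\eta)$ for $0<x\le\eta$, and $\Phi(x)\le e^{-1/\eta}\Phi(x/2)$ for $x\ge1/\eta$. Thus \eqref{gj} with $U=\eta T$ and $U=2T$ shows that replacing $\Phi(t/T)$ by $\psi(t/T)^2$ changes the integral by $O(\eta(\log\eta)^2T\ml^{14})$. On the support of $f$, Leibniz's rule gives
\[
\ml^{-j}f^{(j)}(t)=i^jT^{it}\psi(t/T)g_j(t)+O_\psi\Big(\ml^{-1}\sum_{l<j}|g_l(t)|\Big).
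\]
The error is negligible in mean square by \eqref{gj}, and it remains to take $\eta$ small.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

Suppose that $\Lambda_K<\kappa$. For large $T$, consecutive critical zeros at heights $t\asymp T$ are then less than $\kappa\pi/\ml$ apart. Hence Theorem \ref{wirt} applies to $x\mapsto f(\kappa x/\ml)$, and Proposition \ref{derivs} yields
\begin{equation}\label{crit}
m_3\kappa^6-9m_2\kappa^4+148m_1\kappa^2-140m_0\ge0 .
\end{equation}
Each $m_j$ is a continuous function of $V\in L^2(\triangle)$. So \eqref{crit} remains true when $V$ is any symmetric polynomial on $\triangle$. With $v=1-x-y$, we take
\[
V=xyv+\tfrac14v^3 .
\]
By induction, with $k=i+j$,
\[
\mathsf I_1^i\mathsf I_2^jV=xy\frac{v^{k+1}}{(k+1)!}+(iy+jx)\frac{v^{k+2}}{(k+2)!}+\Big(ij+\frac32\Big)\frac{v^{k+3}}{(k+3)!}.
\]
We expand $A$ and $B$ in powers of $w$ and use $\iint_\triangle x^iy^jv^l\,dx\,dy=i!\,j!\,l!/(i+j+l+2)!$. This gives $A(w)=\sum_k a_kw^k/(10+k)!$ and $B(w)=\sum_k b_kw^k/(10+k)!$, with the following exact values.
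\[
\begin{array}{c|ccccccccc}
k&0&1&2&3&4&5&6&7&8\\\hline
a_k&165&1539&9120&41964&165978&590310&1944492&6039684&17915343\\
b_k&165&0&1466&0&8990&0&48360&0&245863
\end{array}
\]
With $n=2j+2$, the definition of $m(z)$ gives
\[
10!\,m_j=\binom n2^{-1}\bigg\{\sum_{k=0}^{n}\binom nk\frac{(-1)^ka_k}{4^k\binom{10+k}{k}}-\frac{b_n}{4^n\binom{10+n}{n}}\bigg\}.
\]
Hence, with errors less than $10^{-5}$,
\[
10!\,(m_0,m_1,m_2,m_3)=(102.29356,\ 11.39188,\ 3.16341,\ 1.23990).
\]
At $\kappa=3.06$ the left side of \eqref{crit} is less than $-12/10!$. It is therefore negative for some $\kappa>3.06$, and for this $\kappa$ we must have $\Lambda_K\ge\kappa$. \qed

\begin{rem}
With the same amplifier, the classical Wirtinger inequality gives $\Lambda_K\ge(m_0/m_1)^{1/2}=2.996\ldots$. Neither $V$ nor Theorem \ref{wirt} has been fully optimized. We have not been able to prove the conjecture $\Lambda_K=\infty$, which appears to require mean values well beyond those available here.
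\end{rem}

\section{Proof of Proposition \ref{key}}\label{secprop}

\subsection{Mean value calculations}

From now on \eqref{shifts} is in force, and $a,b$ denote positive integers with $(a,b)=(ab,D)=1$. Let $\sigma_{\alpha_1,\alpha_2}(n)=\sum_{n_1n_2=n}\chi(n_2)n_1^{-\alpha_1}n_2^{-\alpha_2}$, and define by meromorphic continuation
\[
Z_{a,b}(\alpha_1,\alpha_2,\beta_1,\beta_2)=\sum_{n\ge1}\frac{\sigma_{\alpha_1,\alpha_2}(bn)\,\sigma_{\beta_1,\beta_2}(an)}{n}.
\]
We compare $\mathcal Z_{a,b}(t)=\zeta_K(\frac12+\alpha+it)\zeta_K(\frac12+\beta-it)(a/b)^{-it}$ with
\begin{multline}\label{mainterm}
\mathcal M_{a,b}(t)=\frac1{\sqrt{ab}}\bigg\{Z_{a,b}(\alpha,\alpha,\beta,\beta)+\Big(\frac{|t|}{2\pi}\Big)^{-\nu}Z_{a,b}(-\beta,\alpha,-\alpha,\beta)\\
+\Big(\frac{d|t|}{2\pi}\Big)^{-\nu}Z_{a,b}(\alpha,-\beta,\beta,-\alpha)+\Big(\frac{\sqrt d\,|t|}{2\pi}\Big)^{-2\nu}Z_{a,b}(-\beta,-\beta,-\alpha,-\alpha)\bigg\},
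\end{multline}
and set
\[
\mathcal E_{a,b}(U)=\frac1U\int_{\mathbb R}\big(\mathcal Z_{a,b}(t)-\mathcal M_{a,b}(t)\big)|t|^\nu\,\Phi\Big(\frac tU\Big)dt .
\]

\begin{thm}\label{twists}
For $U\asymp T$ and $1\le Q\le T^{1/2}$ we have, uniformly under \eqref{shifts},
\[
\sum_{Q/2<ab\le Q}|\mathcal E_{a,b}(U)|\ll QT^{-1/4+\ve}.
\]
\end{thm}

The proof is given in Section \ref{sectw}. To apply the theorem, expand the two amplifiers in $I(\alpha,\beta)$ as sums over $(h_1,k_1)$ and $(h_2,k_2)$, and write $h_1k_2=ag$ and $k_1h_2=bg$ with $(a,b)=1$. Then $ab\le T^{2\vartheta}$. Summing over $g$, we see that the total coefficient of $(a/b)^{-it}$ is $O(T^\ve/\sqrt{ab})$. Replacing $\mathcal Z_{a,b}$ by $\mathcal M_{a,b}$ therefore changes $I(\alpha,\beta)$ by $O(T^{\vartheta-1/4+\ve})=o(1)$.

\subsection{Main terms}

In each term of \eqref{mainterm}, each of the pairs $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ is either $(\alpha,\beta)$ or $(-\beta,-\alpha)$. Fix a term, and let $n\in\{0,1,2\}$ count the pairs of the second kind. Put $z=\nu\ml$ and $w=z/4$. The integral over $t$ contributes $(1+o(1))e^{(1-n)z}\int_{\mathbb R}\Phi$. Moreover,
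\[
Z_{1,1}=\frac{\zeta(1+\alpha_1+\beta_1)L(1+\alpha_2+\beta_2,\chi^2)L(1+\alpha_1+\beta_2,\chi)L(1+\alpha_2+\beta_1,\chi)}{L(2+\alpha_1+\alpha_2+\beta_1+\beta_2,\chi^2)}\sim\frac{(-1)^nC_1\ml^2}{z^2},
\]
where $C_1>0$ depends only on $K$.

The quotient $Z_{a,b}/Z_{1,1}$ is a product over the primes dividing $ab$, all of which split. Its factor at $p$ is
\[
p^{-\beta_1}+p^{-\beta_2}+O(p^{-1/2})\ \text{ if }p\,\|\,a,\qquad p^{-\alpha_1}+p^{-\alpha_2}+O(p^{-1/2})\ \text{ if }p\,\|\,b,
\]
and it is $O(p^{1/4})$ if $p^2\,\|\,ab$. No higher powers occur.

By Laplace inversion,
\[
V(x,y)=\frac1{(2\pi i)^2}\int_{(10)}\int_{(10)}\widetilde V(u,v)e^{-ux-vy}\,du\,dv,
\]
where $\widetilde V$ decays rapidly. The same formula holds for $P$, with $u^2v^2\widetilde V$ in place of $\widetilde V$. We insert it in both amplifiers, using variables $(u_1,v_1)$ and $(u_2,v_2)$. The sum over $h_1,k_1,h_2,k_2$ becomes an Euler product over split primes. With the abbreviation $[s]=p^{-1-4s/\ml}$, its factor at $p$ is
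\begin{multline*}
1+4[u_1+u_2+w]+4[v_1+v_2-w]\\
+2\sum_{i=1}^2\Big((2-n)[u_i+w]+n[u_i]+(2-n)[v_i]+n[v_i-w]\Big)+O(p^{-3/2}).
\end{multline*}
The terms with coefficient $4$ come from $p\mid(h_1,h_2)$ and $p\mid(k_1,k_2)$. The sum over $i$ comes from primes dividing just one of the four variables.

The product of $(1-p^{-1-s})^{-2}$ over split primes has a simple pole at $s=0$. So our Euler product is $O(\ml^{12})$ on the lines of integration, and for bounded $u_i,v_i$ it is asymptotic to
\[
\frac{C_2\ml^{12}}{(u_1+u_2+w)^2(v_1+v_2-w)^2}\prod_{i=1}^2\frac1{(u_i+w)^{2-n}\,u_i^{n}\,v_i^{2-n}\,(v_i-w)^n}.
\]
Here $C_2>0$ depends only on $K$, because as $T\to\infty$ each Euler factor tends to a positive limit that is the same for all four terms. By dominated convergence we may use this asymptotic under the integral.

Finally, write $s^{-2}=\int_0^\infty xe^{-sx}dx$ for the first two factors, and note that dividing $\widetilde V$ by $u$ or $v$ corresponds to applying $\mathsf I_1$ or $\mathsf I_2$. With $C_K=C_1C_2\int_{\mathbb R}\Phi$, our term contributes
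\[
C_K\ml^{14}\bigg\{\frac{(-1)^ne^{(1-n)z}}{z^2}\iint_\triangle xy\,e^{-w(x-y)}\big((1+w\mathsf I_1)^{n-2}(1-w\mathsf I_2)^{-n}V\big)^2dx\,dy+o(1)\bigg\}.
\]
By the symmetry of $V$, the double integral equals $A(-w)$, $B(w)$ and $A(w)$ for $n=0,1,2$ respectively. Adding the four terms proves Proposition \ref{key}. \qed

\section{Proof of Theorem \ref{twists}}\label{sectw}

Throughout this section $q=ab$ and $N=dq$, and $\sum_{a,b}$ runs over $Q/2<ab\le Q$. Let $G=SL_2(\mathbb R)$, $\dg_a=\operatorname{diag}(a^{1/2},a^{-1/2})$ and $\Delta=y^2(\partial_x^2+\partial_y^2)$. Integrals over quotients use the hyperbolic measure, with $SO(2)$ given mass one.

\subsection{Lemmas}

We first record the results that we quote.

\begin{lem}[Heap {\cite[Theorem 1]{Heap}}]\label{heap}
Suppose that $\log X\asymp\ml$ and $ab\le X^{1/10}$. Let $w$ be smooth and supported in $[X/2,4X]$, with $w^{(j)}\ll_jX^{-j}$. Then
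\[
\int_{\mathbb R}\big(\mathcal Z_{a,b}(t)-\mathcal M_{a,b}(t)\big)w(t)\,dt\ll X^{3/4+\ve}(ab)^{7/8}.
\]
\end{lem}

The two further main terms in Heap's formula occur only when $d\mid a$ or $d\mid b$. The lemma also holds with $w(-t)$ in place of $w(t)$, since $\mathcal M_{a,b}$ is unchanged on swapping $(a,\alpha)$ with $(b,\beta)$.

Let $u_j$ run over an orthonormal basis of Maass cusp forms for $\Gamma_0(N)$, with eigenvalues $\frac14+\tau_j^2$ and Fourier expansions
\[
u_j(z)=\sqrt y\sum_{h\ne0}\rho_j(h)K_{i\tau_j}(2\pi|h|y)e(hx).
\]
Put $\theta_j=|\Im\tau_j|$ and, for either fixed sign, $A_j(u)=\sum_{1\le h\le u}\rho_j(\pm h)$.

\begin{lem}\label{spec}
The following hold for $u,X,Y\ge1$.
\begin{enumerate}
\item[(a)] \textup{\cite[Theorem 2]{DI}} We have $\sum_{|\tau_j|\le X}|A_j(u)|^2/\cosh(\pi\tau_j)\ll(X^2+u^{1+\ve}/N)u$. The same bound holds for the continuous spectrum.
\item[(b)] \textup{\cite[Theorem 7]{DI}} Summing over all levels up to $Y$, we have
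\[
\sum_{N\le Y}\sum_{\theta_j>0}X^{4\theta_j}|A_j(u)|^2\ll(Yu)^\ve\big(Y+u+\sqrt u\,X\big)u .
\]
\item[(c)] \textup{\cite{Se,CHH}} Selberg's bound $\theta_j\le1/4$ holds for all congruence subgroups. Consequently, if $\phi\in L^2(\Gamma_1(d)\backslash G)$ has mean zero and is an eigenvector of $SO(2)$, then
\[
\int\phi(g\dg_X)\overline{\phi(g)}\,dg\ll X^{-1/4+\ve}\|\phi\|^2.
\]
\item[(d)] \textup{\cite[Proposition 19.6]{DFI}} The normalized Hecke eigenvalues of a Maass cusp form of level $d$ and spectral parameter $\tau$ satisfy $\sum_{n\le X,\,(n,d)=1}|\lambda(n)|^2\ll X^{1+\ve}(1+|\tau|)^\ve$.
\end{enumerate}
\end{lem}

Part (d) also holds for holomorphic forms and Eisenstein series, where $\lambda(n)\ll n^\ve$.

We need one elementary fact as well. Let $\hgt(z)=\max_{\gamma\in SL_2(\mathbb Z)}\Im\gamma z$. For all $y,H>0$,
\begin{equation}\label{horo}
\operatorname{meas}\{x\in[0,1]:\ \Im\gamma(x+iy)\ge H\text{ for some }\gamma\in SL_2(\mathbb Z)\text{ with }\gamma\infty\ne\infty\}\le2/H .
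\end{equation}
Indeed, such an $x$ lies within $n^{-1}\sqrt{y/H}$ of a fraction with denominator $n\le(Hy)^{-1/2}$.

\subsection{A product of Eisenstein series}

Put $\mathfrak a=1$ if $D<0$ and $\mathfrak a=0$ if $D>0$. For a suitable real constant $c_0$, the function
\[
\varphi(z)=c_0\sqrt y+\sqrt y\sum_nr(|n|)W(2\pi|n|y)e(nx)
\]
is a multiple of the value at $s=1/2$ of the Eisenstein series of weight $\mathfrak a$ and character $\chi$ for $\Gamma_0(d)$; see \cite{Young}. The sum is over $n\ge1$ if $D<0$ and over $n\ne0$ if $D>0$. We have
\begin{equation}\label{fricke}
\varphi\Big(\frac{-1}{dz}\Big)=\Big(\frac{z}{i|z|}\Big)^{\mathfrak a}\varphi(z).
\end{equation}
For $\gamma\in SL_2(\mathbb Z)$ and $y\ge1/2$ we have $\varphi|\gamma=c_\gamma\sqrt y+O(e^{-cy})$, and this may be differentiated. No term $\sqrt y\log y$ occurs, because at each cusp the coefficient of $y^s$ in the Eisenstein series is a multiple of $L(2s,\chi)$, which is regular at $s=1/2$. We lift $\varphi$ to $G$ in the usual way. Then all its left-invariant derivatives are $O(\hgt^{1/2})$.

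Define
\[
F(z)=\varphi(az)\overline{\varphi(bz)},\qquad\Psi=\Psi_{a,b}=\Delta F .
\]
Both functions are invariant under $\Gamma_0(N)$, and $\Psi_{a,b}(-1/(Nz))=\Psi_{b,a}(z)$ by \eqref{fricke}. The Laplacian serves to remove the growth of $F$ at the cusps.

For $\Gamma_0(d)$-invariant functions $\phi_1,\phi_2$ on $G$, unfolding gives
\begin{equation}\label{hecke}
\int_{\Gamma_0(N)\backslash G}\phi_1(\dg_ag)\overline{\phi_2(\dg_bg)}\,dg=\int_{\Gamma_0(d)\backslash G}(\mathcal T_q\phi_1)\,\overline{\phi_2}\,dg .
\end{equation}
Here $\mathcal T_q$ is the sum of the left translates by the maps $z\mapsto(ez+j)/f$ with $ef=q$, $0\le j<f$ and $(e,f,j)=1$. Its eigenvalue on a Hecke eigenform is $\sqrt q\sum_{e^2\mid q}\mu(e)\lambda(q/e^2)/e$.

For $H_1,H_2\ge1$, let $\Omega(H_1,H_2)$ be the set of $z\in\Gamma_0(N)\backslash\mathbb H$ with $\hgt(az)\asymp H_1$ and $\hgt(bz)\asymp H_2$. By \eqref{hecke} and \eqref{horo},
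\begin{equation}\label{meas}
\operatorname{meas}\Omega(H_1,H_2)\ll\frac1{H_2}\sum_{ef=q}f\Big(\frac1{H_1}+\mathbf 1_{eH_2/f\asymp H_1}\Big)\ll q^\ve\,\frac{q+\sqrt{qH_1H_2}}{H_1H_2}.
\end{equation}

\begin{lem}\label{size}
Let $\mathcal H=\hgt(az)\hgt(bz)$. Then $\Psi$ and each of its left-invariant derivatives are $O\big(\sqrt{\mathcal H}\exp(-c\sqrt{\mathcal H/q})\big)$. In particular, for each $j\ge0$,
\[
(y\partial_y)^j\Psi\ll_j\sqrt q\,e^{-cy}\qquad\text{and}\qquad\|\Delta^j\Psi\|^2\ll_jq^{1+\ve}.
\]
\end{lem}

\begin{proof}
The bound $O(\sqrt{\mathcal H})$ is immediate, so suppose that $\mathcal H>q$. Let $w_1=\gamma_1(az)$ and $w_2=\gamma_2(bz)$ attain the two heights. Then $w_2$ is the image of $w_1$ under an integer matrix of determinant $q$. If its lower left entry were nonzero, we would have $\Im w_1\Im w_2\le q$. So it is upper triangular.

It follows that $\Im w_2/\Im w_1$ is a constant in $[1/q,q]$, that both heights are at least $\sqrt{\mathcal H/q}$, and that the two automorphy factors cancel up to sign. Hence $F$ is a constant multiple of the harmonic function $\Im w_1$, plus a function whose derivatives obey the stated bound. The last two assertions follow from $\mathcal H\ge qy^2$ and from \eqref{meas}.
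\end{proof}

\begin{lem}\label{exc}
We have $\sum_{a,b}\sum_{\theta_j>0}Q^{\theta_j}|\langle\Psi_{a,b},u_j\rangle|^2\ll Q^2T^\ve$.
\end{lem}

\begin{proof}
By Leibniz's rule, $\Psi$ is a fixed linear combination of the functions $\phi(\dg_ag)\overline{\phi(\dg_bg)}$, where $\phi$ is $\varphi$ or its image under the raising or lowering operator. Take a smooth dyadic partition of unity $\sum_H\omega_H(\hgt)=1$, with $H=1,2,4,\ldots$. Here $\omega_1$ is supported in $[0,4]$, and $\omega_H$ is supported in $[H,4H]$ for $H\ge2$. Insert this partition at both $az$ and $bz$. The part of $\Psi$ with $H_1H_2>QT^\ve$ is negligible by Lemma \ref{size}. It therefore suffices to prove the bound with $\Psi$ replaced by
\[
\Theta(g)=\phi_1(\dg_ag)\overline{\phi_2(\dg_bg)},\qquad\phi_i=\phi\cdot\omega_{H_i}(\hgt),\qquad H_1H_2\le QT^\ve .
\]
This function is right $SO(2)$-invariant. We have $\|\phi_i\|\ll1$, and $\|\Theta\|^2\ll QT^\ve$ by \eqref{meas}.

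Put $\mathcal C_{a,b}=\int\Theta(g\dg_Q)\overline{\Theta(g)}\,dg$. In the spectral expansion of $\mathcal C_{a,b}$, the component with parameter $\tau$ is weighted by the spherical function
\[
\frac1\pi\int_0^\pi\big(Q^{-1}\cos^2\xi+Q\sin^2\xi\big)^{-1/2\pm i\tau}d\xi .
\]
This is $O(Q^{-1/2}\log2Q)$ for real $\tau$, at least $Q^{\theta_j-1/2}$ for exceptional $u_j$, and positive for the constant function. So it suffices to show that
\begin{equation}\label{corr}
\sum_{a,b}|\mathcal C_{a,b}|\ll Q^{3/2}T^\ve .
\end{equation}
Regrouping the four factors as in \cite{MV}, we have
\[
\mathcal C_{a,b}=\int_{\Gamma_0(N)\backslash G}\Xi_1(\dg_ag)\overline{\Xi_2(\dg_bg)}\,dg,\qquad\Xi_i(g)=\phi_i(g\dg_Q)\overline{\phi_i(g)}.
\]
The functions $\Xi_i$ are $\Gamma_0(d)$-invariant, independent of $a,b$, and $O(H_i)$.

If $H_i\ge2$, the support of $\phi_i$ lies over a disjoint union of horoballs. Let $\Xi_i^\sharp$ be the restriction of $\Xi_i$ to those $g$ for which $g$ and $g\dg_Q$ lie over the same horoball. If $H_i=1$, put $\Xi_i^\sharp=0$. In both cases $\Xi_i^\flat=\Xi_i-\Xi_i^\sharp$ is smooth.

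Moving a distance $\log Q$ at angle $2\xi$ to the vertical divides the imaginary part by $Q^{-1}\cos^2\xi+Q\sin^2\xi$. Thus, over any point of $\mathbb H$, the function $\Xi_i^\sharp$ is supported on a proportion $O(Q^{-1/2})$ of the directions. Consequently $\int|\Xi_i^\sharp|\ll Q^{-1/2}$, and the terms involving $\Xi_1^\sharp$ or $\Xi_2^\sharp$ contribute
\[
\ll Q^{-1/2}H_1H_2\operatorname{meas}\Omega(H_1,H_2)\ll Q^{1/2}T^\ve
\]
to $\mathcal C_{a,b}$. By \eqref{hecke}, what remains is $\langle\mathcal T_q\Xi_1^\flat,\Xi_2^\flat\rangle$.

We have $\|\Xi_i^\flat\|\ll1$. This is clear if $H_i=1$. Otherwise, fix the direction and the imaginary part $y\asymp H_i$ of $g$, and let its real part run over $[0,1]$. Then $g\dg_Q$ runs over a closed horocycle, so \eqref{horo} shows that the support of $\Xi_i^\flat$ has measure $O(H_i^{-2})$.

Next, $\phi_i$ transforms by the nontrivial character $\chi$, so it has mean zero on $\Gamma_1(d)\backslash G$. Lemma \ref{spec}(c) gives $\int\Xi_i\ll Q^{-1/4+\ve}$, and hence $\int\Xi_i^\flat\ll Q^{-1/4+\ve}$. The constant component of $\Xi_1^\flat$ therefore contributes $O(Q^{1/2+\ve})$ to $\mathcal C_{a,b}$.

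Let $\Xi$ be $\Xi_1^\flat$ minus its mean. Its norm is $O(1)$, and its image under the Casimir operator has norm at most $T^{O(1)}$. Expand $\Xi$ spectrally in $L^2(\Gamma_0(d)\backslash G)$. Lemma \ref{spec}(d) and H\"older's inequality give
\[
\sum_{q\le Q,\ (q,d)=1}\|\mathcal T_q\Xi\|^2\ll Q^2T^\ve .
\]
Each $q$ arises from $O(Q^\ve)$ pairs $(a,b)$, so \eqref{corr} follows by Cauchy--Schwarz.
\end{proof}

\subsection{Integrals along rays}

In the rest of the paper $T^{-11}\le\delta\le\pi/2$, and $\sum_\theta$ runs over the two angles $\theta=\delta$ and $\theta=\pi-\delta$. Put
\[
S(\delta)=\sum_\theta\int_0^\infty\Psi(\rho e^{i\theta})\rho^\nu\,\frac{d\rho}\rho .
\]

\begin{lem}\label{ray}
We have $S(\delta)\ll\sqrt q\,T^\ve$. There are constants $C_0,C_\pm\ll\sqrt q\,T^\ve$, independent of $\delta$, such that
\[
S(\delta)=C_0+C_+\delta^\nu+C_-\delta^{-\nu}+e_{a,b}(\delta),\qquad\sum_{a,b}|e_{a,b}(\delta)|\ll QT^\ve\big(\sqrt{Q\delta}+\delta^{1/4}\big).
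\]
\end{lem}

\begin{proof}
Take a smooth function $\omega$ vanishing on $(0,1/2]$ with $\omega(\rho)+\omega(1/\rho)=1$, and insert this identity at $\sqrt N\rho$. In the second part substitute $z\mapsto-1/(Nz)$. This swaps the two rays, swaps $a$ with $b$, changes the sign of $\nu$, and introduces the bounded factor $N^{-\nu}$. It is therefore enough to treat
\begin{equation}\label{half}
(\sin\delta)^{-\nu}\int_0^\infty\Psi(\pm y\cot\delta+iy)\,\omega(y/Y_0)\,y^\nu\frac{dy}y,\qquad Y_0=\frac{\sin\delta}{\sqrt N}.
\end{equation}
By Lemma \ref{size} this is $O(\sqrt q\,\ml)$. This proves the first assertion, and allows us to assume that $\delta\le T^{-\ve}$. Write $\Psi=\sum_h\Psi_h(y)e(hx)$.

\emph{The term $h=0$.} We have $\Psi_0=y^2F_0''$, where
\[
F_0(y)=\sqrt q\,y\Big(c_0^2+(2-\mathfrak a)\sum_{n\ge1}r(an)r(bn)\Phi(2\pi qny)\Big).
\]
The series $\sum r(an)r(bn)n^{-s}$ is $\zeta_K(s)^2$ times a function that is holomorphic and $O(q^\ve)$ for $\Re s\ge3/4$. Apply Mellin inversion and move the contour past the double pole at $s=1$ to $\Re s=3/4$. This gives $\Psi_0(y)=C+O(y^{1/4})$, and $C\ll\sqrt q$ by Lemma \ref{size}. Hence
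\[
\int_0^\infty\Psi_0(y)\,\omega(y/Y_0)\,y^\nu\frac{dy}y=C'+C''Y_0^\nu+O(Y_0^{1/4}),
\]
where $C',C''\ll\sqrt q\,\ml$ do not depend on $\delta$. Since $(\sin\delta)^{-\nu}=\delta^{-\nu}+O(\delta^2)$, the contribution to \eqref{half} has the required form.

\emph{The terms $h\ne0$.} Split the integral smoothly into pieces $y\asymp Y$, where $Y\gg\delta/\sqrt Q$ is a power of $2$. By Lemma \ref{size} and repeated integration by parts, the terms with $|h|>H:=T^\ve\delta/Y$ are negligible. This leaves $O(\ml)$ values of $Y$, for each of which $H\ll T^\ve\sqrt Q$ and $HY\le1$.

Now insert the spectral expansion of $\Psi$. The constant function does not contribute. For $0<x\ll1$, the Mellin--Barnes integral gives
\[
|K_{i\tau_j}(x)|+|xK'_{i\tau_j}(x)|\ll x^{-\theta_j-\ve}(1+|\tau_j|)^2\cosh(\pi\tau_j)^{-1/2}.
\]
Also $hy\cot\delta\ll T^\ve$ in our range, and $(uY)^{1/2-\theta_j}\ll T^\ve\delta^{1/2-\theta_j}$ for $u\le H$. By partial summation over $h$, the piece $y\asymp Y$ is therefore bounded by $T^\ve$ times an average over $1\le u\le H$ of
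\begin{equation}\label{specsum}
\sum_j\delta^{1/2-\theta_j}(1+|\tau_j|)^2\,|\langle\Psi,u_j\rangle|\,\frac{|A_j(u)|}{\sqrt{u\cosh(\pi\tau_j)}},
\end{equation}
together with the analogous continuous contribution. The averaging measure does not depend on $a,b$.

The part with real spectral parameter is $O(\sqrt{q\delta}\,T^\ve)$. This follows from Cauchy--Schwarz, Lemma \ref{spec}(a), and the bounds for $\|\Psi\|$ and $\|\Delta^2\Psi\|$ in Lemma \ref{size}.

For the exceptional part, $\theta_j\le1/4$ gives $\delta^{-\theta_j}\le Q^{2\theta_j}\big(1+(\delta Q^2)^{-1/4}\big)$. By Lemma \ref{exc}, and Lemma \ref{spec}(b) with $X=Q^{3/4}$,
\begin{align*}
\sum_{a,b}\sum_{\theta_j>0}Q^{2\theta_j}|\langle\Psi,u_j\rangle|\frac{|A_j(u)|}{\sqrt u}
&\le\Big(\sum_{a,b}\sum_{\theta_j>0} Q^{\theta_j}|\langle\Psi,u_j\rangle|^2\Big)^{1/2}\Big(\sum_{a,b}\sum_{\theta_j>0} Q^{3\theta_j}\frac{|A_j(u)|^2}u\Big)^{1/2}\\
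&\ll Q^{3/2}T^\ve .
\end{align*}
So the sum of \eqref{specsum} over $a,b$ is $O\big(QT^\ve(\sqrt{Q\delta}+\delta^{1/4})\big)$, as required.
\end{proof}

We now relate these integrals to the twisted moment. Suppose that a function of $\rho$ is, at both $0$ and $\infty$, a finite sum of powers of $\rho$ plus a rapidly decaying error. We write $\int^*$ for its Mellin integral, defined by splitting at $\rho=1$ and continuing each half analytically in the exponent. This operation annihilates powers of $\rho$. Put
\[
R(\delta)=\sum_\theta\int^*F(\rho e^{i\theta})\rho^\nu\,\frac{d\rho}{\rho}.
\]
In polar coordinates $\Delta=\sin^2\theta\,((\rho\partial_\rho)^2+\partial_\theta^2)$. Together with the symmetry of the two rays, this gives
\begin{equation}\label{ode}
S(\delta)=\sin^2\delta\,\big(R''(\delta)+\nu^2R(\delta)\big),\qquad R'(\pi/2)=0 .
\end{equation}

\begin{lem}\label{planch}
We have
\[
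R(\delta)=\frac{(2-\mathfrak a)\,\delta}{(2\pi)^{1+\nu}a^\alpha b^\beta}\int_{\mathbb R}\mathcal Z_{a,b}(t)|t|^\nu\Phi(\delta t)\,dt+O(\delta\sqrt q\,T^\ve).
\]
In particular, $R(\delta)\ll\sqrt q\,T^\ve$.
\end{lem}

\begin{proof}
Write $W(x)=\int e^{-xu}d\mu(u)$. Here $\mu$ is the unit mass at $1$ if $D<0$, and $d\mu=(u^2-1)^{-1/2}du$ on $(1,\infty)$ if $D>0$. Termwise integration and analytic continuation give, for $\Re s>-1/2$,
\[
\int^*\varphi(\rho e^{i\theta})\rho^s\frac{d\rho}\rho=\zeta_K(\tfrac12+s)J_\theta(s),\qquad
J_\theta(s)=\frac{\sqrt{\sin\theta}\,\Gamma(\frac12+s)}{(2\pi)^{1/2+s}}\sum_\pm\int\frac{d\mu(u)}{(u\sin\theta\mp i\cos\theta)^{1/2+s}}.
\]
Only the upper sign occurs if $D<0$.

By \eqref{fricke}, on each ray we can write $\varphi=\varphi^\circ+c_1\rho^{1/2}+c_2\rho^{-1/2}$, where $c_1,c_2\ll\sqrt\delta$ and $\varphi^\circ\ll_\delta\min(\rho,1/\rho)^{1/2}$. Replacing $\varphi$ by $\varphi^\circ$ in $F$ changes $R(\delta)$ by a bounded number of terms. Each is $O(\sqrt{q\delta})$ times the above Mellin transform at a point at distance $|\nu|$ from $\pm1/2$. By \eqref{fricke} we need only consider $+1/2$, where the transform is $O(\sqrt\delta\,\ml^2)$. Plancherel's theorem therefore gives
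\[
R(\delta)=\frac{1}{2\pi a^\alpha b^\beta}\int_{\mathbb R}\mathcal Z_{a,b}(t)\sum_\theta J_\theta(\alpha+it)\overline{J_\theta(\bar\beta+it)}\,dt+O(\delta\sqrt q\,\ml^2).
\]

For $u\ge1$, the number $\cos\delta-iu\sin\delta$ has modulus $\asymp1+u\delta$ and argument at most $-c\min(u\delta,1)$. For $u\delta\le1$ it equals $\exp(-iu\delta+O(u^2\delta^2))$. Treating the ranges $u\delta\le1$ and $u\delta>1$ separately, we find for $t\ge1$ that
\[
\int(\cos\delta-iu\sin\delta)^{-1/2-\alpha-it}d\mu(u)=W(\delta t)+O(t^{-1}e^{-c\delta t}).
\]
The terms of $J_\theta$ in which $\mp t\cos\theta<0$ are exponentially small in $|t|$. So Stirling's formula gives, for $|t|\ge1$,
\[
\sum_\theta J_\theta(\alpha+it)\overline{J_\theta(\bar\beta+it)}=(2-\mathfrak a)\,\delta\Big(\frac{|t|}{2\pi}\Big)^\nu\Big(\Phi(\delta t)+O\big(\ml^2|t|^{-1}e^{-c\delta|t|}\big)\Big).
\]
For $|t|\le1$ the left side is $O(\delta\ml^2)$. Both assertions now follow from the classical fourth moment bounds for $\zeta(s)$ and $L(s,\chi)$, which give $\int_{-X}^X|\mathcal Z_{a,b}(t)|\,dt\ll X^{1+\ve}$ for $X\ge1$.
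\end{proof}

\subsection{Completion of the proof of Theorem \ref{twists}}

By \eqref{ode} and Lemmas \ref{ray} and \ref{planch},
\[
R''(\delta)=\delta^{-2}\big(C_0+C_+\delta^\nu+C_-\delta^{-\nu}+e_{a,b}(\delta)\big)+O(\sqrt q\,T^\ve).
\]
Integrate once from $\pi/2$, and then once from $T^{-11}$. We find that, for $T^{-11}\le\delta\ll T^{-1}$, the function $R(\delta)$ differs from a linear combination of $1$, $\log\delta$, $\delta^\nu$ and $\delta^{-\nu}$ by $O(\mathcal R_{a,b})$, where
\[
\mathcal R_{a,b}=\sqrt q\,T^{-1+\ve}+\int_{T^{-11}}^{\pi/2}|e_{a,b}(u)|\min(T^{-1},u)\frac{du}{u^2}.
\]
Since $Q\le T^{1/2}$, Lemma \ref{ray} gives
\begin{equation}\label{Rsum}
\sum_{a,b}\mathcal R_{a,b}\ll QT^\ve\big(\sqrt{Q/T}+T^{-1/4}\big)\ll QT^{-1/4+\ve}.
\end{equation}

The contribution of $\mathcal M_{a,b}$ to $\mathcal E_{a,b}(U)$ is exactly a linear combination of $1$, $U^\nu$ and $U^{-\nu}$. Put $z=\nu\ml$. By Lemma \ref{planch} with $\delta=T^{-x}$, there is therefore a function $p(x)$ in the span of $1,x,e^{zx},e^{-zx}$ such that
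\begin{equation}\label{interp}
\mathcal E_{a,b}(T^x)=p(x)+O(\mathcal R_{a,b})\qquad\text{for }1-O(1/\ml)\le x\le11 .
\end{equation}

For $10\le x\le11$ we have $\mathcal E_{a,b}(T^x)\ll T^{-1}$. To see this, apply Lemma \ref{heap} on smooth dyadic pieces of $T^8\le|t|\le T^{12}$. The range $|t|\ll T^8$ is handled by the fourth moment bound, and the range $|t|\gg T^{12}$ by the decay of $\Phi$. Thus $p(x)\ll\mathcal R_{a,b}$ on $[10,11]$.

The functions $1,x,e^{zx},e^{-zx}$ are linearly independent on $[10,11]$, and $z$ lies in the compact annulus $1\le|z|\le3$. Hence all four coefficients of $p$ are $O(\mathcal R_{a,b})$. By \eqref{interp} we have $\mathcal E_{a,b}(U)\ll\mathcal R_{a,b}$ for $U\asymp T$, and \eqref{Rsum} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BBLR} S. Bettin, H. M. Bui, X. Li and M. Radziwi\l\l, \emph{A quadratic divisor problem and moments of the Riemann zeta-function}, J. Eur. Math. Soc. 22 (2020), 3953--3980.

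\bibitem{Br} J. Bredberg, \emph{Large gaps between consecutive zeros, on the critical line, of the Riemann zeta-function}, arXiv:1101.3197.

\bibitem{BHT} H. M. Bui, W. P. Heap and C. L. Turnage-Butterbaugh, \emph{Gaps between zeros of Dedekind zeta-functions of quadratic number fields. II}, Q. J. Math. 67 (2016), 467--482.

\bibitem{BM} H. M. Bui and M. B. Milinovich, \emph{Gaps between zeros of the Riemann zeta-function}, Q. J. Math. 69 (2018), 403--423.

\bibitem{CHH} M. Cowling, U. Haagerup and R. Howe, \emph{Almost $L^2$ matrix coefficients}, J. Reine Angew. Math. 387 (1988), 97--110.

\bibitem{DI} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.

\bibitem{DFI} W. Duke, J. B. Friedlander and H. Iwaniec, \emph{The subconvexity problem for Artin $L$-functions}, Invent. Math. 149 (2002), 489--577.

\bibitem{DPC} B. Durkan and A. Pearce-Crump, \emph{Small and large gaps between zeros of Dirichlet $L$-functions}, arXiv:2610.28527.

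\bibitem{Hall} R. R. Hall, \emph{The behaviour of the Riemann zeta-function on the critical line}, Mathematika 46 (1999), 281--313.

\bibitem{Hall2} R. R. Hall, \emph{A Wirtinger type inequality and the spacing of the zeros of the Riemann zeta-function}, J. Number Theory 93 (2002), 235--245.

\bibitem{Heap} W. Heap, \emph{The twisted second moment of the Dedekind zeta function of a quadratic field}, Int. J. Number Theory 10 (2014), 235--281.

\bibitem{MV} P. Michel and A. Venkatesh, \emph{The subconvexity problem for $GL_2$}, Publ. Math. Inst. Hautes \'Etudes Sci. 111 (2010), 171--271.

\bibitem{Se} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8 (1965), 1--15.

\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.

\bibitem{CTB} C. L. Turnage-Butterbaugh, \emph{Gaps between zeros of Dedekind zeta-functions of quadratic number fields}, J. Math. Anal. Appl. 418 (2014), 100--107.

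\bibitem{Watt} N. Watt, \emph{Kloosterman sums and a mean value for Dirichlet polynomials}, J. Number Theory 53 (1995), 179--210.

\bibitem{Young} M. P. Young, \emph{Explicit calculations with Eisenstein series}, J. Number Theory 199 (2019), 1--48.

\end{thebibliography}

\end{document}
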